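\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ps}{\mathcal{M}}
\newcommand{\scb}{\mathscr{B}}
\newcommand{\scs}{\mathscr{S}}
\newcommand{\go}{\mathcal{G}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\avg}{\overline{\mu}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }

\begin{document}

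\title{\textbf{Infinite-volume mixing without periodicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every planar Lorentz gas with finite horizon and uniformly bounded geometry is global-local and global-global mixing in the sense of Lenci. This holds for the collision map and for the flow, and neither periodicity nor recurrence is assumed. The same argument, based on entropy, extends Lenci's theorem on random walks to inhomogeneous, doubly stochastic walks on $\Z^d$. His moment hypothesis is replaced by a logarithmic tail bound, whose exponent is optimal.
\end{abstract}

\section{Historical introduction}
\label{sec-intro}

For a map that preserves a probability measure, mixing means that every absolutely continuous initial distribution relaxes to the invariant one. If the invariant measure is infinite, some substitute for this limit is needed. Hopf \cite{h} and Krickeberg \cite{kr} rescaled the correlations of sets of finite measure, while Krengel and Sucheston \cite{ks} looked for purely measure-theoretic definitions. Lenci \cite{l10} proposed to test the dynamics on \emph{global observables}, the bounded functions $F$ whose averages over large boxes converge to a number $\avg(F)$. Global-local mixing is the statement that
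\begin{equation}
\label{glm}
\lim_{t\to\infty}\mu((F\circ T^t)g)=\avg(F)\,\mu(g)
\end{equation}
for integrable $g$. Global-global mixing is its analogue for two global observables.

The main theorem of that paper \cite[Thm.~4.6]{l10} verifies these properties for homogeneous, strongly aperiodic random walks on $\Z^d$ with a finite moment of order $\max\{2,[d/2]+1\}$. The proof is by Fourier analysis. The walks served as a toy model for the aperiodic Lorentz gas, whose mixing was expected there but not proved.

Leaving aside intermittent maps \cite{bgl,com}, later work on extended systems has taken two directions. The first stays close to a periodic system. Lenci \cite{l17} treated translation-invariant Markov maps of the line and their finite modifications. Dolgopyat and N\'andori \cite{dn} derived both kinds of mixing from local limit theorems, and so covered periodic, locally perturbed and asymptotically periodic Lorentz gases. The second direction uses exactness or the K-property, which give (\ref{glm}) when $\mu(g)=0$ \cite{l13}. Canestrari and Lenci \cite{cl} recently proved that uniform aperiodic Lorentz gases are K-mixing provided they are recurrent, and deduced decay of correlations for $g$ of zero mean. Their result applies even to observables without an average, but it does not say that $\mu((F\circ T^t)g)$ converges when $\mu(g)\neq0$. Moreover, recurrence is not known in general \cite{l06}.

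Here we prove global-local and global-global mixing with no approximate periodicity and no recurrence. Theorem \ref{thm-rw} does so for doubly stochastic random walks, and Theorem \ref{thm-lg} for the map and the flow of an arbitrary finite-horizon Lorentz gas with bounded geometry. For example, in any such gas and for any absolutely continuous initial distribution, the law of the velocity at time $t$ converges weakly to the uniform law on the circle.

The plan is to show that the evolved density becomes locally constant. Since volume grows polynomially, little entropy can be produced per unit time, so every long time window contains an instant at which the density is nearly locally constant. At that instant it is nearly stationary. The distance between consecutive densities cannot increase, so the density remains nearly stationary forever. This lets us pass from one instant in each window to all large times.

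Several ingredients are classical. The entropy method for random walks is developed in \cite{kv}, and in \cite{bdky} for stationary environments. The entropy bound on the variation of a martingale is as in \cite{n}. The recovery of conditional measures from an entropy identity is in the spirit of \cite{ly}. The monotone quantity is that of the zero-two law \cite{os}, and the link between flat densities and uniform averages goes back to G.~G.~Lorentz \cite{lo}. From billiard theory we use the local estimates of \cite{cm}, the local ergodicity theorem of \cite{l03,l06}, and the usual quadrilateral argument for contact flows.

We obtain no rate of convergence for the Lorentz gas, and we do not treat infinite horizon. As in \cite{l10}, the averages of global observables are uniform in the position of the box.

\section{Infinite-volume limit and observables}
\label{sec-defs}

Let $\{T^t\}$, with $t\in\Z$ or $t\in\R$, be a group of automorphisms of a measure space $(\ps,\mu)$. We write $\mu(f)=\int f\,d\mu$ and $\mu_V(f)=\mu(f1_V)/\mu(V)$. The letter $C$ denotes constants that may change from line to line. We always assume the following.
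\begin{itemize}
\item[\textbf{(A1)}] $\ps$ is partitioned into \emph{cells} $S_\alpha$, $\alpha\in\Z^d$, with $C^{-1}\le\mu(S_\alpha)\le C$. We set $\psi(x)=\alpha$ for $x\in S_\alpha$.
\item[\textbf{(A2)}] As $R\to\infty$,
\[
\tail(R):=\sup_{0\le t\le1}\ \sup_\alpha\ \mu\big(S_\alpha\cap\{|\psi\circ T^t-\alpha|>R\}\big)\to0.
\]
\end{itemize}
A \emph{box} $V$ is the union of the cells indexed by a cube of $\Z^d$. A bounded function $F$ has \emph{average} $\avg(F)$ if $\mu_V(F)\to\avg(F)$ as $\mu(V)\to\infty$, uniformly over all boxes. By (A2), $\mu(V\triangle T^{-t}V)=o(\mu(V))$ for each $t$. Hence $F\circ T^t$ has the same average as $F$.

Let $\go$ be a class of bounded functions with an average, and let $\lo\subset L^1$. The definitions of \cite{l10} require the following, for all $F,G\in\go$.
\begin{itemize}
\item[\textbf{(M1)}] $\avg((F\circ T^t)G)\to\avg(F)\avg(G)$ as $t\to\infty$.
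\item[\textbf{(M2)}] $\mu_V((F\circ T^t)G)\to\avg(F)\avg(G)$ as $\min\{t,\mu(V)\}\to\infty$.
\item[\textbf{(M3)}] (\ref{glm}) holds for all $g\in\lo$ with $\mu(g)=0$.
\item[\textbf{(M4)}] (\ref{glm}) holds for all $g\in\lo$.
\item[\textbf{(M5)}] (\ref{glm}) holds uniformly for $g\in\lo$ with $\|g\|_1\le1$.
\end{itemize}
The average on the left of (M1) need not exist. For every pair $F,G$ for which it exists at all large times, (M2) implies (M1). The next lemma is a variant of \cite[Prop.~3.2]{l10}.

\begin{lemma}
\label{lem-hier}
Suppose that \emph{(M5)} holds relative to $\go$ and each of the spaces $\lo_k$, $k\ge1$, whose union is dense in $L^1$. Then \emph{(M4)} and \emph{(M3)} hold relative to $\go$ and $L^1$. Suppose also that for all $G\in\go$ and $\eps>0$ there is a $k$ such that $\operatorname{dist}_{L^1}(G1_V,\lo_k)\le\eps\mu(V)$ for all large $V$. Then \emph{(M2)} holds.
\end{lemma}

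\proof The first claim follows by density. For the second, (M5) gives
\[
|\mu_V((F\circ T^t)G)-\avg(F)\mu_V(G)|\le2\eps\|F\|_\infty+o(1)\qquad(t\to\infty),
\]
uniformly over large $V$.
\qed

\section{Mixing for random walks and Lorentz gases}
\label{sec-results}

\subsection{Random walks}

Let $p(\alpha,\beta)$ be a doubly stochastic matrix on $\Z^d$. Let $T$ be the left shift on the space $\ps$ of paths $(\omega_n)_{n\in\Z}$. It preserves the measure defined by
\[
\mu(\omega_l=\alpha_l,\dots,\omega_m=\alpha_m)=\prod_{n=l}^{m-1}p(\alpha_n,\alpha_{n+1}).
\]
The cells are $S_\alpha=\{\omega_0=\alpha\}$, so that $\tail(R)=\sup_\alpha\sum_{|\beta-\alpha|>R}p(\alpha,\beta)$. Let $\scb_{l,m}$ be generated by $\omega_l,\dots,\omega_m$, and put $\lo_m=L^1(\scb_{-m,m})$. Let $\go$ consist of the functions in the $L^\infty$-closure of $\bigcup_mL^\infty(\scb_{-m,m})$ that have an average. For a \emph{homogeneous} walk, $p(\alpha,\beta)=p_{\beta-\alpha}$, these are the system and the observables of \cite[Sect.~4]{l10} in symbolic coordinates.

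\begin{theorem}
\label{thm-rw}
Suppose that
\begin{itemize}
\item[(i)] $\liminf_{R\to\infty}\tail(R)\log R=0$;
\item[(ii)] for some $k$, $\ \inf_{|\alpha-\beta|=1}\sum_\gamma\min\{p^k(\alpha,\gamma),p^k(\beta,\gamma)\}>0$.
\end{itemize}
Then the walk satisfies:
\begin{itemize}
\item[(a)] \emph{(M5)} relative to $\go$ and $\lo_m$, for every $m$;
\item[(b)] \emph{(M4)} and \emph{(M3)} relative to $\go$ and $L^1$;
\item[(c)] \emph{(M2)} relative to $\go$, hence \emph{(M1)} for every pair for which it is defined.
\end{itemize}
\end{theorem}

The next proposition, proved in the Appendix, shows that the power of the logarithm in (i) cannot be lowered. It also settles the homogeneous case, by a classical argument for which we claim no novelty.

\begin{proposition}
\label{prop-sharp}
\emph{(a)} For every $\gamma\in(0,1)$ there is a doubly stochastic walk on $\Z$ that satisfies (ii) and $\tail(R)=O((\log R)^{-\gamma})$, but not \emph{(M4)}.

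\emph{(b)} For a homogeneous walk, (ii) is equivalent to the hypothesis of \cite{l10} that the differences of the possible steps generate $\Z^d$. With no condition on the tail, it is sufficient for the conclusions of Theorem \ref{thm-rw} and necessary for each of \emph{(M1)--(M5)}.
\end{proposition}

\subsection{Lorentz gases}

Let $\{\mathcal O_i\}$ be compact convex scatterers in $\R^2$ with $C^3$ boundaries, parametrized by arclength $r$. We assume:
\begin{itemize}
\item[\textbf{(G1)}] The curvature satisfies $0<\kappa_{\min}\le\kappa\le\kappa_{\max}$. The derivatives $d\kappa/dr$ are uniformly bounded and equicontinuous.
\item[\textbf{(G2)}] Distinct scatterers are at distance at least $\tau_{\min}>0$. Every segment of length $\tau_{\max}$ meets a scatterer.
\end{itemize}
The condition on $d\kappa/dr$ holds, for instance, for discs, for finitely many shapes, or under a uniform $C^4$ bound.

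The collision map $T$ acts on $\ps=\bigsqcup_i\ps_i$, where $\ps_i=\partial\mathcal O_i\times[-\pi/2,\pi/2]$, and preserves $d\mu=\cos\ph\,dr\,d\ph$. Here $\sin\ph$ is the tangential component of the outgoing velocity. The free path is denoted by $\tau$. The flow $\Phi^t$ acts on $(\R^2\setminus\bigcup_i\mathcal O_i)\times S^1$ and preserves Lebesgue measure. We identify its phase space with $\{(x,s):x\in\ps,\ 0\le s<\tau(x)\}$, where the measure is $d\mu\,ds$.

Tile the plane by squares indexed by $\alpha\in\Z^2$, so large that each contains a scatterer. For the map, $S_\alpha$ is the union of the $\ps_i$ such that the point $r=0$ of $\partial\mathcal O_i$ lies in the square $\alpha$. For the flow, the cell is the part of phase space above that square. In both cases $\go$ is the class of bounded, uniformly continuous functions with an average. For the flow, continuity refers to position and velocity, and no matching at collisions is required.

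In the coordinates $y=(r/|\partial\mathcal O_i|,(1+\sin\ph)/2)\in[0,1]^2$, the measure $\mu$ has constant density on each $\ps_i$. Let $\cq_k$ be the partition of $\ps\times\R$ into cubes of side $1/k$ in the coordinates $(y,s)$. For the map, $\lo_k$ is the closed span in $L^1$ of the indicators of the squares of side $1/k$ in the coordinates $y$. For the flow, it is the closed span of the indicators of the cubes of $\cq_k$ contained in $\{0\le s<\tau\}$.

\begin{theorem}
\label{thm-lg}
Under \emph{(G1)--(G2)}, both the collision map and the flow satisfy:
\begin{itemize}
\item[(a)] \emph{(M5)} relative to $\go$ and $\lo_k$, for every $k$;
\item[(b)] \emph{(M4)} and \emph{(M3)} relative to $\go$ and $L^1$;
\item[(c)] \emph{(M2)} relative to $\go$, hence \emph{(M1)} for every pair for which it is defined.
\end{itemize}
\end{theorem}

\section{A criterion for mixing}
\label{sec-crit}

We return to the setting of Section \ref{sec-defs}. Fix a $\sigma$-algebra $\scs$ that contains the cells and satisfies $T^{-t}\scs\subset\scs$ for $t\ge0$. Write $\E=\E(\,\cdot\,|\scs)$ and $P^tf=\E(f\circ T^{-t})$. The $P^t$, $t\ge0$, are contractions of $L^1$, and
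\[
P^sP^t=P^{s+t},\qquad(P^tf)\circ T^t=\E(f|T^{-t}\scs).
\]
Let $\bar f$ be the function equal to $\bar f_\alpha=\mu_{S_\alpha}(f)$ on $S_\alpha$, and define
\[
\osc(f)=\|f-\bar f\|_1+\sum_\alpha\sum_{\beta:|\beta-\alpha|=1}|\bar f_\alpha-\bar f_\beta|.
\]
This is a seminorm, and $\osc(f)\le C\|f\|_1$.

Fix also a set $\cd$ of probability densities that is invariant under $w\mapsto w\circ T^{-t}$ for $t\ge0$. We say that the dynamics \emph{flattens} $\cd$ if
\[
\lim_{t\to\infty}\ \sup_{w\in\cd}\ \osc(P^tw)=0.
\]
We call $F\in L^\infty$ \emph{admissible} if the distance in $L^\infty$ from $F\circ T^t$ to $L^\infty(\scs)$ tends to zero as $t\to\infty$.

\begin{lemma}
\label{lem-mix}
If the dynamics flattens $\cd$, and $F$ is admissible and has an average, then $\mu((F\circ T^t)w)\to\avg(F)$ uniformly for $w\in\cd$.
\end{lemma}

\proof We may assume that $\avg(F)=0$. Choose $m$ so that $F'=F\circ T^m$ is within $\eps$ of $L^\infty(\scs)$. Then
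\[
|\mu((F\circ T^{t+m})w)-\mu(F'P^tw)|\le2\eps.
\]
Tile $\ps$ by boxes of a fixed size $R$, so large that $|\mu_V(F')|\le\eps$ on each of them. Replacing $P^tw$ by its mean on each tile changes it by at most $C_R\osc(P^tw)$ in $L^1$. Hence $|\mu(F'P^tw)|\le\eps+C_R\|F\|_\infty\osc(P^tw)$.
\qed

\begin{lemma}
\label{lem-window}
Suppose that for every $\eps>0$ there is an $N$ such that each $w\in\cd$ satisfies $\osc(P^tw)\le\eps$ for some $t\in[0,N]$. Then the dynamics flattens $\cd$.
\end{lemma}

\proof Let $u$ be an $\scs$-measurable probability density and let $0\le h\le1$. Since $\bar u$ and $\bar u\circ T^h$ have the same integral,
\begin{align}
\|P^hu-u\|_1&\le\|u\circ T^h-u\|_1\le2\|u-\bar u\|_1+2\mu\big((\bar u-\bar u\circ T^h)^+\big)\nonumber\\
&\le C_R\osc(u)+C\tail(R)\label{stationary}
\end{align}
for every $R$. In the last step we separated the jumps of length at most $R$ from the others.

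For fixed $w$ and $h$, the quantity $\|P^{t+h}w-P^tw\|_1$ is nonincreasing in $t$. By the hypothesis and (\ref{stationary}),
\[
a(t):=\sup_{w\in\cd}\ \sup_{0\le h\le1}\|P^{t+h}w-P^tw\|_1\to0.
\]
Now fix $\eps$ and the corresponding $N$. The hypothesis, applied to $w\circ T^{-t}$, gives $t'\in[t,t+N]$ with $\osc(P^{t'}w)\le\eps$. Therefore $\osc(P^tw)\le\eps+C(N+1)a(t)$.
\qed

For the rest of this section time is discrete. Define
\[
D_k(w)=\|\E w-\E(w|T^{-k}\scs)\|_1.
\]
Then $D_k(w\circ T^{-t})=\|\E(w|T^{-t}\scs)-\E(w|T^{-t-k}\scs)\|_1$. Since conditional expectations are contractions,
\begin{equation}
\label{defect}
D_k(w\circ T^{-t})\le2D_n(w)\qquad\text{if } t,k\ge0,\ t+k\le n.
\end{equation}

\begin{proposition}
\label{prop-crit}
The dynamics flattens $\cd$ under the following hypotheses.
\begin{itemize}
\item[\textbf{\emph{(H1)}}] For every $\eta>0$ there are arbitrarily large $n$ such that
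\[
\sup_\alpha\mu\big(S_\alpha\cap\{|\psi\circ T^n-\alpha|>e^{\eta n}\}\big)\le\eta.
\]
\item[\textbf{\emph{(H2)}}] For every $\eps>0$ there is an $N$ such that each $w\in\cd$ admits a function $b\ge0$, constant on cells, with $\|b\|_1\le N$ and $\|(\E w-b)^+\|_1\le\eps$.
\item[\textbf{\emph{(H3)}}] If $w^j\in\cd$, $k_j\to\infty$ and $D_{2k_j}(w^j)\to0$, then $\osc(P^{k_j}w^j)\to0$.
\end{itemize}
\end{proposition}

\proof Fix $k\ge1$. Take $\eps,N$ as in (H2) and $\eta,n$ as in (H1), and put $L=[n/k]$. Given $w\in\cd$ and its function $b$, with values $b_\alpha$, set
\[
A_\alpha=\{|\psi\circ T^n-\alpha|\le e^{\eta n}\},\quad
f_\alpha=\min\{\E w,b\}\,1_{S_\alpha\cap A_\alpha},\quad m_\alpha=\mu(f_\alpha).
\]
Then $\|\E w-\sum_\alpha f_\alpha\|_1\le\eps+CN\eta$. Also, $A_\alpha\in T^{-n}\scs$ and $\mu(A_\alpha)\le\Gamma:=Ce^{d\eta n}$, where we may assume $\Gamma\ge1$.

If $m_\alpha>0$, the functions $Y^\alpha_l=\E(f_\alpha|T^{-lk}\scs)/m_\alpha$, $0\le l\le L$, are probability densities supported in $A_\alpha$ and bounded by $b_\alpha/m_\alpha$. So $H^\alpha_l=\mu(Y^\alpha_l\log Y^\alpha_l)$ lies between $-\log\Gamma$ and $\log(b_\alpha/m_\alpha)$. Pinsker's inequality gives
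\[
\|Y^\alpha_l-Y^\alpha_{l+1}\|_1^2\le2\mu\big(Y^\alpha_l\log(Y^\alpha_l/Y^\alpha_{l+1})\big)=2(H^\alpha_l-H^\alpha_{l+1}).
\]
Apply the Cauchy--Schwarz inequality with the weights $m_\alpha/L$, whose sum over $\alpha$ and $l<L$ is at most $1$. Since $m_\alpha\log(b_\alpha/m_\alpha)\le b_\alpha$, we get
\[
\frac1L\sum_{l<L}D_k(w\circ T^{-lk})\le2(\eps+CN\eta)+\left(\frac{2(\log\Gamma+CN)}{L}\right)^{1/2}.
\]
The right side does not depend on $w$. It is as small as we like if we choose first $\eps$, then $\eta$, then $n$. So for all $k$ and $\delta>0$ there is an $n$ such that each $w\in\cd$ has $D_k(w\circ T^{-t})\le\delta$ for some $t\in[0,n]$.

By (H3), for each $\eps'>0$ there is a $k$ such that $D_{2k}(w)\le1/k$ implies $\osc(P^kw)\le\eps'$, for all $w\in\cd$. These two statements give the hypothesis of Lemma \ref{lem-window}.
\qed

\section{Proof of Theorem \ref{thm-rw}}
\label{sec-pf-rw}

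Since $\tail(R)$ is monotone, (i) implies (A2). Take $\scs=\scb_{0,\infty}$, and let $\cd$ be the set of all $\scb_{-\infty,0}$-measurable probability densities. By the Markov property, $P^tw$ is a function $u_t(\omega_0)$ of the present position. Thus (H2) holds with $b=\E w$.

For (H1), take $R\to\infty$ along a sequence realizing (i), and put $n=\lceil2\eta^{-1}\log R\rceil$. Eventually $nR\le e^{\eta n}$ and $n\tail(R)\le\eta$, which gives (H1).

For (H3), take $k$ as in (ii) and note that
\[
D_k(w)=\sum_{\alpha,\gamma}p^k(\alpha,\gamma)\,|u_0(\alpha)-u_k(\gamma)|.
\]
For neighbors $\alpha,\beta$, multiply the inequality
\[
|u_0(\alpha)-u_0(\beta)|\le|u_0(\alpha)-u_k(\gamma)|+|u_0(\beta)-u_k(\gamma)|
\]
by $\min\{p^k(\alpha,\gamma),p^k(\beta,\gamma)\}$ and sum over $\alpha,\beta,\gamma$. This gives $\osc(\E w)\le CD_k(w)$. Applied to $w^j\circ T^{-k_j}$ and combined with (\ref{defect}), it proves (H3).

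So the walk flattens $\cd$. Every $F\in\go$ is admissible. If $g\in\lo_m$, then $g^\pm\circ T^{-m}$ are multiples of elements of $\cd$. Lemma \ref{lem-mix} now gives (a), and Lemma \ref{lem-hier} gives (b) and (c).
\qed

\section{Proof of Theorem \ref{thm-lg}}
\label{sec-pf-lg}

We apply Proposition \ref{prop-crit} to an extension of the collision map that keeps track of time. The proof has five stages.

\smallskip
\emph{Stage 1:} We define the extension and its regular densities.

\emph{Stage 2:} We show that smoothing barely changes $\E w$, and deduce (H2).

\emph{Stage 3:} We show that the densities in (H3) are equicontinuous in $L^1$.

\emph{Stage 4:} We pass to a limit gas and prove (H3).

\emph{Stage 5:} We return to the map and the flow.

\subsection{Facts about dispersing billiards}
\label{subs-facts}

The \emph{homogeneity strips} are the sets $\{(j+1)^{-2}<\pi/2\mp\ph<j^{-2}\}$, for $j\ge j_0$, together with the remaining central part of each $\ps_i$. An \emph{unstable curve} is a $C^2$ curve of length at most $\delta_0$, contained in one strip, with
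\[
\kappa_{\min}\le d\ph/dr\le\kappa_{\max}+1/\tau_{\min}.
\]
The constants $j_0$ and $\delta_0$ depend only on the bounds in (G1)--(G2). An \emph{$A$-pair} $(W,\rho)$ is an unstable curve $W$ of curvature at most $A$, together with a probability density $\rho$ on it such that $|\log\rho(x)-\log\rho(x')|\le A\,d(x,x')^{1/3}$. We use the following known facts, in which $\lambda\in(0,1)$ is a constant.

\begin{itemize}
\item[\textbf{(B1)}] \emph{Hyperbolicity.} The maximal local stable manifolds $W^s(x)$ form a Borel partition of $\ps$, if we put $W^s(x)=\{x\}$ on a null set. They are decreasing curves of bounded length on which all $T^n$, $n\ge0$, are smooth. One has $TW^s(x)\subset W^s(Tx)$, and $T^n$ contracts lengths on $W^s(x)$ by a factor $C\lambda^n$. The symmetric statements hold for $W^u(x)$ and $T^{-1}$, and both families are absolutely continuous. If $W$ is an unstable curve, $T^{-n}$ contracts lengths on $T^nW$ by a factor $C\lambda^n$.

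\item[\textbf{(B2)}] \emph{Distortion and growth.} For each $A$ there is an $A'$ with the following properties. Let $(W,\rho)$ be an $A$-pair and $n\ge0$. Every subcurve of $T^nW$ of length at most $\delta_0$, whose first $n$ preimages and itself each lie in one strip, is an $A'$-pair when given the conditional image of $\rho$. Moreover, $T^nW$ can be partitioned into such curves $W_l$, whose masses $c_l$ satisfy
\[
\sum_l\frac{c_l}{|W_l|}\le A'\left(\frac{\lambda^n}{|W|}+1\right).
\]

\item[\textbf{(B3)}] \emph{Holonomy.} Let $W,W'$ be unstable curves of bounded curvature. The points $x\in W$ whose homogeneous stable manifold (a subarc of $W^s(x)$) extends less than $\eps$ on one side form a set of length at most $C\eps$. The holonomy $H$ from $W$ to $W'$ along these manifolds is absolutely continuous, and its Jacobian satisfies
\[
|\log JH(x)|\le C\big(\vartheta+d(x,Hx)^{1/3}\big).
\]
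Here $\vartheta$ is the angle between the tangents at $x$ and $Hx$.

\item[\textbf{(B4)}] \emph{Local ergodicity.} Suppose that the restriction of a measurable function to a set of full measure is constant along stable and along unstable manifolds. Then the function is a.e.\ constant on each $\ps_i$.
\end{itemize}

Facts (B1)--(B3) are the local estimates of \cite[Chs.~4, 5, 7]{cm}. Their constants are uniform over the plane, as we recall in Section \ref{subs-unif}. Since the bounds in (G1)--(G2) can be relaxed, (B3) also holds for a slightly larger interval of slopes. Fact (B4) is the local ergodicity theorem for aperiodic gases \cite[Sect.~4]{l03}. It does not require recurrence; see \cite[Sect.~2]{l06}.

\subsection{Stage 1: The extension}

On $\ps\times\R$, with the measure $d\tmu=d\mu\,ds$, define
\[
\tT(x,s)=(Tx,\,s-\tau(x)).
\]
For nearby points that hit the same scatterer,
\begin{equation}
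\label{tau-lip}
|\tau(x)-\tau(x')|\le d(x,x')+d(Tx,Tx').
\end{equation}
So for $x'\in W^s(x)$ the series $\Delta(x,x')=\sum_{n\ge0}(\tau(T^nx')-\tau(T^nx))$ converges, and $|\Delta(x,x')|\le Cd(x,x')$. The \emph{stable leaf} of $(x,s)$ is
\[
\{(x',s+\Delta(x,x')):x'\in W^s(x)\}.
\]
The map $\tT$ sends stable leaves into stable leaves, and $\tT^n$ shrinks them to length at most $C\lambda^n$. Translations in $s$ permute them. \emph{Unstable leaves} are defined symmetrically.

Let $\scs$ be the $\sigma$-algebra of the Borel sets that are unions of stable leaves. Let $x^*$ be the midpoint of $W^s(x)$. A function that varies by at most $\eps$ on each stable leaf is within $\eps$ of an $\scs$-measurable function, namely its value above $x^*$.

The function $\sigma_0(x,s)=s-\Delta(x^*,x)$ is $\scs$-measurable. So is $\sigma=m^{-1}\sum_{n=0}^{m-1}\sigma_0\circ\tT^n$, and $\sigma-s$ is a bounded function of $x$ alone. We fix $m$ so large that
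\begin{equation}
\label{sigma}
\sigma-\sigma\circ\tT=m^{-1}(\sigma_0-\sigma_0\circ\tT^m)\in[\tau_{\min}/2,\,2\tau_{\max}].
\end{equation}
The cells of the extension are $\{x\in S_\alpha,\ \lfloor\sigma\rfloor=l\}$, for $(\alpha,l)\in\Z^3$. They belong to $\scs$ and satisfy (A1). Jumps are bounded, so (A2) and (H1) hold. The notation of Section \ref{sec-crit} will refer to this system.

A \emph{lifted $A$-pair} is an $A$-pair together with an $A$-Lipschitz function $\xi:W\to\R$. We regard it as a probability measure on the graph of $\xi$. A probability density $w$ is \emph{$A$-regular} if $w\tmu$ is obtained as follows. Take a mixture of lifted $A$-pairs in which the mean of $1/|W|$ is at most $A$. Then average its translates in $s$ over an interval $[0,a]$, where $1/A\le a\le1$.

The normalized indicator of a cube of $\cq_k$ is $A$-regular, with $A$ depending only on $k$. To see this, foliate its base by short parallel segments, cut at the boundaries of the strips, and take $\xi$ constant. On each strip $\log\cos\ph$ is uniformly $1/3$-H\"older. The $j$-th strip contributes $O(j^{-2})$ to the mean of $1/|W|$.

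Fix $A$, and let $\cd_A$ be the set of all $w\circ\tT^{-n}$, with $w$ $A$-regular and $n\ge0$. The image of a lifted pair has height $\xi\circ T^{-n}-\sum_{l=1}^n\tau\circ T^{-l}$. This is uniformly Lipschitz on each piece, by (B1) and (\ref{tau-lip}). In view of (B2), all elements of $\cd_A$ are $A'$-regular for one constant $A'$.

\begin{proposition}
\label{prop-ext}
For every $A$, the map $\tT$ flattens $\cd_A$.
\end{proposition}

The proof consists in verifying (H2) and (H3), and occupies Stages 2--4.

\subsection{Stage 2: Smoothing}

Regard both coordinates $y$ as periodic. For $h\in\R^3$, let $U_h$ be the translation by $h$ in the coordinates $(y,s)$ on each $\ps_i\times\R$. It preserves $\tmu$.

\begin{lemma}
\label{lem-shift}
$\|\E(w\circ U_{-h})-\E w\|_1\to0$ as $h\to0$, uniformly for $w\in\cd_A$.
\end{lemma}

\proof We test against a Borel function $F$ that is constant on stable leaves, with $|F|\le1$. Its average $F_a$ over the $s$-translates in $[0,a]$ is constant on stable leaves and $2A'$-Lipschitz in $s$. We must compare the integrals of $F_a$ against a lifted pair and against its image under $U_h$.

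The pairs with $|W|<\eta$ have total weight at most $A'\eta$. Consider a pair with $|W|\ge\eta$, and let the implied constants depend on $\eta$. The $j$-th strip contains no unstable curve longer than $Cj^{-3}$, so $W$ stays away from $\ph=\pm\pi/2$. Near $W$, therefore, $U_h$ is $O(|h|)$-close to the identity in $C^2$, in the coordinates $(r,\ph)$. After removal of end pieces of length $O(|h|)$, the translated curve $W'$ lies in the same strip as $W$.

By (B3) and transversality, the holonomy $H$ from $W$ to $W'$ is defined off a set of length $O(|h|)$. It satisfies $d(x,Hx)=O(|h|)$ and $JH=1+O(|h|^{1/3})$. By the H\"older bound on $\log\rho$, the images of $\rho$ under $H$ and under the translation differ by $O(|h|^{1/3})$ in total variation.

Finally, $F_a(x,\xi(x))=F_a(Hx,\xi(x)+\Delta(x,Hx))$. The latter point is at vertical distance $O(|h|)$ from the translated graph. So the two integrals differ by $O(|h|^{1/3})$. Let $h\to0$ and then $\eta\to0$.
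\qed

For $0<\delta<1/2$, let $K=K_\delta$ be the convolution in $(y,s)$ with a smooth, even probability density supported in the ball of radius $\delta$. It is a Markov operator, symmetric with respect to $\tmu$. By the lemma,
\begin{equation}
\label{smooth}
\omega(\delta):=\sup_{w\in\cd_A}\|\E Kw-\E w\|_1\to0\qquad(\delta\to0).
\end{equation}
On each cell, $Kw$ is at most $C_\delta$ times the mass of $w$ in the cells within a bounded distance. This bound is a function $b$, constant on cells, with $\|b\|_1\le C_\delta$ and $\E Kw\le b$. Together with (\ref{smooth}), this proves (H2).

\subsection{Stage 3: Equicontinuity}

Let $w^j$ and $k_j$ be as in (H3). For $t\ge-k_j$ put
\[
w^j_t=w^j\circ\tT^{-k_j-t},\qquad u^j_t=\E w^j_t.
\]
Our goal is $\osc(u^j_0)\to0$. By (\ref{defect}), for all fixed $t,n\in\Z$,
\begin{equation}
\label{transport}
\|u^j_{t+n}\circ\tT^n-u^j_t\|_1\to0\qquad(j\to\infty).
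\end{equation}

\begin{lemma}
\label{lem-equi}
$\displaystyle\lim_{k\to\infty}\ \sup_{t\in\Z}\ \limsup_{j\to\infty}\|u^j_t-\E(u^j_t|\cq_k)\|_1=0$.
\end{lemma}

\proof Fix $t$ and write $w=w^j_t$, $u=u^j_t$. If $|F|\le1$, then $KF$ is $C_\delta$-Lipschitz, hence within $C_\delta\lambda^n$ of a $\tT^n\scs$-measurable function. By duality,
\[
\|K(w-\E(w|\tT^n\scs))\|_1\le C_\delta\lambda^n.
\]
But $\E(w|\tT^n\scs)=u^j_{t-n}\circ\tT^{-n}$, whose distance from $u$ tends to zero by (\ref{transport}). Since $n$ is arbitrary, $\|K(w-u)\|_1\to0$. With (\ref{smooth}) this gives
\begin{equation}
\label{EK}
\limsup_{j\to\infty}\|u-\E Ku\|_1\le\omega(\delta).
\end{equation}

We now remove $\E$ from (\ref{EK}). Given $\eps$, take $N$ and $b$ from (H2). We may assume $b>0$. For $\eta\in(0,1)$, let $\zeta$ be the function whose value on the cell $(\alpha,l)$ is
\[
c\sum_{l'}e^{-\eta|l-l'|}\,b_{(\alpha,l')},
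\]
with $c$ chosen so that $\|\zeta\|_1=1$. Then $c\ge\eta/(CN)$.

Let $d\mathbf K(z,z')=K(z,dz')\,d\tmu(z)$. This measure is symmetric, and both its marginals equal $\tmu$. It only links cells with the same $\alpha$ and with $|l-l'|\le C$. So on its support
\[
|\log\zeta(z)-\log\zeta(z')|\le C\eta,\qquad\Lambda\zeta(z)\ge2\max\{b(z),b(z')\},
\]
where $\Lambda=CN/\eta$. Put $\Psi(v)=\log(1+\min\{v,\Lambda\})$ and $\chi=\Psi(u/\zeta)$. Since $\chi$ is $\scs$-measurable,
\begin{align*}
\int(\chi(z)-\chi(z'))(u(z)-u(z'))\,d\mathbf K&=2\tmu(\chi\,(u-\E Ku))\\
&\le2\log(1+\Lambda)\,\|u-\E Ku\|_1.
\end{align*}
Replacing $\zeta(z')$ by $\zeta(z)$ in $\chi(z')$ changes the left side by at most $C\eta$. After this replacement the integrand is nonnegative. Where $\max\{u(z),u(z')\}\le\Lambda\zeta(z)$, it is at least
\[
\frac{(u(z)-u(z'))^2}{\zeta(z)+u(z)+u(z')},
\]
and the denominator has total integral $3$. Everywhere else,
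\[
|u(z)-u(z')|\le2(u-b)^+(z)+2(u-b)^+(z').
\]
The Cauchy--Schwarz inequality and (\ref{EK}) yield
\[
\limsup_{j\to\infty}\|u-Ku\|_1\le4\eps+\big(6\log(1+\Lambda)\,\omega(\delta)+C\eta\big)^{1/2}.
\]
This is as small as we like, independently of $t$, if we choose $\eps$ and $\eta$ first and then $\delta$. To conclude, note that $\|Ku-\E(Ku|\cq_k)\|_1\le C_\delta/k$.
\qed

\subsection{Stage 4: The limit gas}

We first prove a rigidity statement for an arbitrary gas satisfying (G1)--(G2).

\begin{lemma}
\label{lem-rigid}
Let $u_0,u_1$ be measurable functions on $\ps\times\R$ with $u_0=u_1\circ\tT$ a.e. Suppose that their restrictions to a set of full measure are constant along stable and along unstable leaves. Then $u_0$ is a.e.\ constant.
\end{lemma}

\proof We may assume that the functions are bounded. Let $u$ be either of them. Let $U(x,\cdot)$ be the convolution of $u(x,\cdot)$ with a continuous function of compact support.

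Since $d\tau=T^*(\sin\ph\,dr)-\sin\ph\,dr$, the form $ds+\sin\ph\,dr$ is $\tT$-invariant. Its integral therefore vanishes on every arc of a stable or unstable leaf. By Fubini's theorem there is a set $\ps'\subset\ps$ of full measure with the following property. If $x,x'\in\ps'$ are joined by an arc $\gamma$ of a stable or unstable manifold, then
\begin{equation}
\label{hol}
U\Big(x',\,s-\int_\gamma\sin\ph\,dr\Big)=U(x,s)\qquad\text{for all }s.
\end{equation}
Let $\operatorname{per}(x)\in[0,\infty]$ be the infimum of the positive periods of $U(x,\cdot)$. By (\ref{hol}) and (B4), it is a.e.\ constant on $\ps_i$. We shrink $\ps'$ so that it is constant on $\ps'\cap\ps_i$.

There are arbitrarily small nondegenerate quadrilaterals in $\ps_i$, with alternately stable and unstable sides, whose vertices lie in $\ps'$. Indeed, take a set of positive measure and of diameter much smaller than $\eta$, whose points have stable and unstable manifolds extending $\eta$ on both sides. By absolute continuity, almost every pair of its points are opposite vertices of such a quadrilateral.

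By (\ref{hol}) and Stokes' theorem, the $\mu$-measure of the quadrilateral is a period of $U(x,\cdot)$ at a vertex $x$. Hence $\operatorname{per}=0$ a.e., that is, $U$ does not depend on $s$. Using an approximate identity, we see that $u$ does not depend on $s$ either. By (B4), $u_0$ and $u_1$ have constant values $c_i$ and $c'_i$ on $\ps_i\times\R$.

We have $c_i=c'_{i'}$ whenever a free flight, tangential at neither end, leads from $\mathcal O_i$ to $\mathcal O_{i'}$. From the interior of the phase space of the flow, remove the flights that are tangential at both ends. They form a locally finite family of segments in a connected $3$-manifold, so what is left is connected.

To each remaining point assign $c_i$ if its last collision is nontangential and occurs on $\mathcal O_i$. Assign $c'_{i'}$ if its next collision is nontangential and occurs on $\mathcal O_{i'}$. This function is well defined and locally constant, and it takes every value $c_i$. So the $c_i$ are all equal.
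\qed

Suppose now that (H3) fails, so that $\osc(u^j_0)\ge\eps_0>0$ along a subsequence. By Lemma \ref{lem-equi} and (\ref{transport}), we can choose $n_1<n_2<\cdots$ and a further subsequence such that
\[
\|u^j_0-u^j_1\circ\tT\|_1\le1/j,\qquad\|u^j_e-f^j_{e,m,t}\circ\tT^t\|_1\le4^{-m}
\]
for all $m\le j$, $e\in\{0,1\}$ and $t\in\{0,\pm n_m\}$. Here $f^j_{e,m,t}=\E(u^j_{e+t}|\cq_{n_m})$. Consequently the functions
\[
G_j=u^j_0+u^j_1+j\,|u^j_0-u^j_1\circ\tT|+\sum_{m\le j}\sum_{e,t}2^m\,|u^j_e-f^j_{e,m,t}\circ\tT^t|
\]
are bounded in $L^1$.

Write $\osc(u^j_0)=\sum_{\beta\in\Z^3}o_j(\beta)$, where $o_j(\beta)$ collects the terms attached to the cell $\beta$. Since $\sum_\beta\tmu(e^{-|\psi-\beta|}G_j)\le C$, there is a $\beta_j$ with
\[
o_j(\beta_j)>0,\qquad\tmu(e^{-|\psi-\beta_j|}G_j)\le(C/\eps_0)\,o_j(\beta_j).
\]
Translate the plane and the coordinate $s$ so that $\beta_j=0$, and divide all the functions by $o_j(\beta_j)$. The gas now depends on $j$. We have $o_j(0)=1$, and the $G_j$ are bounded in $L^1$ on every bounded region.

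By (G1)--(G2) and the Arzel\`a--Ascoli theorem, a subsequence of the translated gases converges, scatterer by scatterer in $C^3$, to a gas satisfying (G1)--(G2). On bounded regions we identify the phase spaces through the coordinates $(y,s)$. The densities of the measures converge. For each $t$, the maps $\tT^t_j$ converge to the map $\tT^t$ of the limit gas at every point whose orbit segment has no tangency, hence a.e.

Consider the terms of $G_j$ with $t=0$. They show that, on a bounded region and for $j\ge m$, the function $u^j_e$ is within $C2^{-m}$ in $L^1$ of a fixed finite-dimensional space. So along a subsequence $u^j_e\to u_e$, in $L^1_{\mathrm{loc}}$ and a.e. The maps $\tT_j$ preserve the measures, have bounded jumps and converge a.e. Hence $u^j_1\circ\tT_j\to u_1\circ\tT$ in $L^1_{\mathrm{loc}}$, and $u_0=u_1\circ\tT$.

We may also assume that the value of $f^j_{e,m,t}$ on each cube converges in $[0,\infty]$. Call the limit function $f_{e,m,t}$. By Fatou's lemma, $\sum_m2^m|u_e-f_{e,m,\pm n_m}\circ\tT^{\pm n_m}|$ is locally integrable. So, for both signs,
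\begin{equation}
\label{limit}
u_e=\lim_{m\to\infty}f_{e,m,\pm n_m}\circ\tT^{\pm n_m}\qquad\text{a.e.}
\end{equation}

The image of a bounded region under $\tT^n$ meets $O(n^3)$ unit cubes. So the points of the region whose image is within $C\lambda^n$ of a face of $\cq_n$ have measure $O(n^4\lambda^n)$. By the Borel--Cantelli lemma, for a.e.\ point, $\tT^n$ sends its whole stable leaf into one cube of $\cq_n$ for all large $n$. The same is true for $\tT^{-n}$ and unstable leaves.

Thus (\ref{limit}) shows that $u_0$ and $u_1$ satisfy the hypotheses of Lemma \ref{lem-rigid}. Then $u^j_0$ converges to a constant in $L^1_{\mathrm{loc}}$, which contradicts $o_j(0)=1$. This proves (H3) and Proposition \ref{prop-ext}.
\qed

\subsection{Stage 5: The map and the flow}

Let $F\in\go$ be an observable for the map. As a function on $\ps\times\R$, it has the same average, and it is admissible by uniform continuity. Apply Proposition \ref{prop-ext} and Lemma \ref{lem-mix} to the normalized indicators of the cubes of $\cq_k$, and take linear combinations. This gives (a) for the map. Lemma \ref{lem-hier} gives (b) and (c).

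We turn to the flow. Put $\Pi(x,s)=\Phi^sx$, so that $\Pi\circ\tT=\Pi$. By (\ref{sigma}), the set
\[
\cf=\{\sigma\ge0>\sigma\circ\tT\}\in\scs
\]
meets each orbit of $\tT$ exactly once, and $s$ is bounded on it. So $\Pi$ identifies $(\cf,\tmu)$ with the phase space of the flow. For $t\ge0$, the map $\Phi^t$ becomes a translation in $s$ followed by a nonnegative power of $\tT$, and this power is constant on stable leaves.

We can therefore apply Section \ref{sec-crit} to the flow, with the $\sigma$-algebra $\scs\cap\cf$ and the cells $\cf\cap(S_\alpha\times\R)$. These cells satisfy (A1)--(A2). They lie within a bounded distance of the corresponding squares, so they define the same averages as in Section \ref{sec-results}. We mark the objects attached to the flow with a hat.

Fix $k$. Let $\widehat\cd$ consist of the normalized indicators of the cubes of $\cq_k$ in $\{0\le s<\tau\}$ and of their images under $\Phi^t$, $t\ge0$.

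\begin{lemma}
\label{lem-stop}
There is a $B$ such that every element of $\widehat\cd$ is the image under $\Pi$ of a $B$-regular density supported in $\{|s|\le B\}$.
\end{lemma}

\proof Such an element is the image under $\Pi$ of a cube indicator translated by $t$ in $s$. This is an $A$-regular density, $A=A(k)$, whose lifted pairs have constant height $h_0\ge0$. Replacing a lifted pair by its image under a power of $\tT$ does not change its image under $\Pi$.

Fix a large $n$, and iterate the decomposition (B2) for $\tT^n$. Choosing pieces according to their masses, we get a random sequence of lifted $A'$-pairs $(W_l,\rho_l,\xi_l)$, $l\ge0$. Put $h_l=\inf\xi_l$, and write $\langle\cdot\rangle$ for expectation. If $n$ is large enough, depending only on $A'$, then $1\le h_l-h_{l+1}\le C_1$. Moreover, the conditional expectation of $1/|W_{l+1}|$ given the past is at most $1/(4|W_l|)+C$.

Set $e_l=2^{-|h_l|/C_1}$ and $X_l=\langle e_l/|W_l|\rangle$. Then $e_{l+1}\le2e_l$ and $\sum_le_l\le C$, so
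\[
X_{l+1}\le X_l/2+C\langle e_l\rangle,\qquad\sum_lX_l\le C,
\]
uniformly in $h_0$. Let $L$ be the first index with $h_L\le0$. Then $|h_L|\le C_1$ and $\langle1/|W_L|\rangle\le2\sum_lX_l\le C$.

The stopped mixture, averaged in $s$ as before, is the required density. It is absolutely continuous because it is dominated by the sum of the iterates of the initial one.
\qed

Let $\widehat w\in\widehat\cd$, and let $w$ be its lift given by the lemma. On $\cf$,
\[
(\widehat w\circ\Phi^{-t})(x,s)=\sum_{n\in\Z}(w\circ\tT^{-n})(x,s-t).
\]
For $N$ large and $t\in[N,2N]$, only the terms with $N/C\le n\le CN$ can be nonzero. Since $\E$ commutes with translations in $s$,
\begin{equation}
\label{green}
(\widehat P^t\widehat w)(x,s)=\sum_{N/C\le n\le CN}(P^nw)(x,s-t).
\end{equation}

For $f\in L^1(\tmu)$, let $f_t$ be the restriction of $f(x,s-t)$ to $\cf$. Let $g_t$ be the function on $\cf$ that equals $\bar f_{(\alpha,\lfloor-t\rfloor)}$ on the cell $\alpha$. Since $0\le\sigma\le2\tau_{\max}$ on $\cf$, Fubini's theorem gives $\int_\R\|f_t-g_t\|_1\,dt\le C\osc(f)$. Also $\int_\R\widehat\osc(g_t)\,dt\le\osc(f)$. Hence $\int_\R\widehat\osc(f_t)\,dt\le C\osc(f)$. Applying this to each term of (\ref{green}),
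\[
\frac1N\int_N^{2N}\widehat\osc(\widehat P^t\widehat w)\,dt\le C\sup_{n\ge N/C}\ \sup_{w\in\cd_B}\osc(P^nw).
\]
The right side tends to zero by Proposition \ref{prop-ext}. By Lemma \ref{lem-window}, the flow flattens $\widehat\cd$.

Let $F\in\go$, and put $F_\eps=\eps^{-1}\int_0^\eps F\circ\Phi^s\,ds$, which has the same average. Two trajectories starting on one stable leaf collide at exponentially close times. Their positions and velocities are exponentially close, except between corresponding collision times. So $F_\eps$ is admissible, and Lemma \ref{lem-mix} applies to it. For a normalized cube indicator $\widehat w$ and $0\le s\le\eps$, we have $\|\widehat w\circ\Phi^{-s}-\widehat w\|_1\le2k\eps$. Replacing $F_\eps$ by $F$ therefore costs at most $2k\eps\|F\|_\infty$, uniformly in $t$ and in the cube. This proves (a).

Finally, boundedly many monotone curves cut each $\ps_i$ into pieces on which $\tau$ is uniformly $1/2$-H\"older. So, as $k\to\infty$, the cubes of $\cq_k$ contained in $\{0\le s<\tau\}$ fill that region up to a relative measure $o(1)$, uniformly in $i$. The oscillation of any $G\in\go$ on these cubes tends to zero uniformly. Lemma \ref{lem-hier} gives (b) and (c), and Theorem \ref{thm-lg} is proved.
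\qed

\appendix
\section{Appendix}

\subsection{Uniformity of the billiard estimates}
\label{subs-unif}

The book \cite{cm} deals with compact tables. Its bounds on expansion, curvature, distortion and the holonomy Jacobian come from the formula for $DT$ along orbits. They involve only $\kappa_{\min}$, $\kappa_{\max}$, $\sup|d\kappa/dr|$, $\tau_{\min}$ and $\tau_{\max}$. See \cite{syz} for these estimates along sequences of tables, and \cite[Sect.~3]{l03} for the invariant manifolds of aperiodic gases.

The growth bound in (B2) and the first assertion of (B3) follow from those bounds and the \emph{one-step expansion estimate}. This says that, in an adapted metric, the maximal contraction factors of $T^{-1}$ on the homogeneous components of $TW$ have a sum bounded by a constant less than $1$. We check that the constants $j_0$ and $\delta_0$ needed for it can be chosen uniformly over the plane.

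In the adapted metric, which is uniformly equivalent to the Euclidean one, $T$ expands unstable curves by at least $1+2\kappa_{\min}\tau_{\min}$. On the part that lands in the $j$-th strip it expands by at least $j^2/C$. Only boundedly many scatterers are within reach of $\mathcal O_i$. So the discontinuities of $T$ cut an unstable curve $W$ into boundedly many pieces, and each image has length at most $C|W|^{1/2}$.

Each cut point is an endpoint of a piece whose image ends on $\ph=\pm\pi/2$. A short increasing curve cannot have both its ends there. Hence, if $\delta_0$ is small compared with $j_0^{-4}$, the images of all the pieces but one avoid the central strip. The sum in question is then at most
\[
(1+2\kappa_{\min}\tau_{\min})^{-1}+C\sum_{j\ge j_0}j^{-2},
\]
which is less than $1$ for large $j_0$.

\subsection{Proof of Proposition \ref{prop-sharp}}

(a) Write each integer as $\sum_{y\ge0}d_y3^y$, with digits $d_y\in\{-1,0,1\}$. One step of the walk consists of two independent moves. First add $1$, $-1$ or $0$, with probabilities $c/2$, $c/2$ and $1-c$. Then draw an integer $J\ge1$ with $\mathbb P(J\ge j)=j^{-\gamma}$, and permute $d_0,\dots,d_{J-1}$ uniformly at random.

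This is a mixture of bijections of $\Z$, so it is doubly stochastic. Since $\mathbb P(J=1)>0$, (ii) holds with $k=1$. The jump is at most $3^J$, which gives the tail bound.

Start from $0$. Whenever $\pm1$ is added, mark the lowest unmarked digit, and let the marks move with the digits under the permutations. Unmarked digits equal $0$, because a carry never passes beyond a zero digit.

Consider $m$ consecutive permutations, and let $J^*$ be the largest of their sizes. Given the sizes, the position that their composition sends to $0$ is uniform on $\{0,\dots,J^*-1\}$. So any given position is sent to $0$ with probability at most
\[
\langle1/J^*\rangle\le\int_0^1e^{-m(x/2)^\gamma}dx\le Cm^{-1/\gamma}.
\]
At each step a mark is created with probability $c$, at a position independent of all subsequent permutations. Hence, at any time, $d_0$ is marked with probability at most $cC\sum_{m\ge1}m^{-1/\gamma}$. This is at most $1/2$ for small $c$.

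So the walk lies in $3\Z$ with probability at least $1/2$ at all times. The indicator of $\{\omega_0\in3\Z\}$ has average $1/3$, and (M4) fails.

\medskip
(b) A unit vector $e$ belongs to the group generated by the differences of the steps if and only if, for some $k$, it is a difference of two sums of $k$ steps. The value of $k$ can always be increased. This is the stated equivalence.

Under (ii), for each unit vector $e$ the law $p^{*k}$ dominates $c(\delta_\beta+\delta_{\beta+e})$, for some $c>0$ and $\beta$. As in Ornstein's coupling \cite{o}, $p^{*km}$ is then a mixture of convolutions with symmetric binomial laws along $e$. The number of their trials is itself binomial, with parameters $m$ and $2c$. Thus $\|p^{*n}-\delta_e*p^{*n}\|_1=O(n^{-1/2})$. The walk flattens the set $\cd$ of Section \ref{sec-pf-rw}, and the conclusions follow as there.

If (ii) fails, some nontrivial character $\chi$ of $\Z^d$ takes one value $z$ on all the steps. Then $F=\chi(\omega_0)$ has average zero, and $F\circ T^n=z^nF$ with $|z|=1$. Take $G=\overline F$, or take $g\in\lo_0$ with $\mu(g)=0\ne\mu(Fg)$. Passing to real and imaginary parts, we see that each of (M1)--(M5) fails.
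\qed

\end{document}
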